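\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\s}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Oscillation via Tripled Filtrations]{Higher-Dimensional Oscillation in Ergodic Theory via Tripled Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krause's high-$L^p$ and weighted estimates for the square functions of Jones, Rosenblatt, and Wierdl. The high-$L^p$ estimate is obtained from the Cauchy--Schwarz inequality, a telescoping sum, and Doob's inequality. No $L^2$ theory is assumed.
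\end{abstract}
\maketitle

\section{Introduction}
Suppose that $\Z^d$ acts on a probability space $(X,\Sigma,\mu)$ by measure-preserving maps $T_y$. A family $\A=\{E_t\}_{t\geq1}$ of finite subsets of $\Z^d$ determines the ergodic averages
\[ M_tf(x):=\frac1{|E_t|}\sum_{y\in E_t}f(T_{-y}x). \]
For increasing cubes about the origin these converge almost everywhere, by the theorems of Birkhoff and Wiener. Calder\'on's transference principle \cite{C} turns quantitative questions about this convergence into questions about the lattice averages
\[ A_tf(x):=\frac1{|E_t|}\sum_{y\in E_t}f(x-y),\qquad x\in\Z^d. \]

After Bourgain's work on variational inequalities \cite{B}, the papers \cite{JKRW} and \cite{JRW} controlled the oscillation of $A_tf$ by comparing it with a dyadic martingale $\E_kf$. The error at scale $k$ is measured by
\begin{align*}
\s^L_kf&:=\sup_{2^k\leq t<2^{k+1}}|A_tf-\E_kf|,\\
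\s^S_kf&:=\sup_{2^k\leq t_1<\dots<t_n<2^{k+1}}\Big(\sum_{i<n}|A_{t_{i+1}}f-A_{t_i}f|^2\Big)^{1/2},
\end{align*}
and the total error by the \emph{long} and \emph{short} square functions
\[ \s^*_\A f:=\Big(\sum_{k\geq0}(\s^*_kf)^2\Big)^{1/2},\qquad *=L,S. \]
Bounds for these two operators carry the jump and variation inequalities for martingales over to $A_t$, and hence to $M_t$; see \cite[\S1]{JRW}.

Jones, Rosenblatt, and Wierdl \cite{JRW} treated exponents $p\leq2$. The remaining exponents were settled by Krause \cite[Theorem 1.2]{K}, whose result we reprove in the following form. Regular families are defined in \S2.

\begin{theorem}\label{hi}
For every regular family $\A$ and every $2<p<\infty$,
\[ \|\s^L_\A f\|_{L^p(\Z^d)}+\|\s^S_\A f\|_{L^p(\Z^d)}\lesssim\sqrt p\,\|f\|_{L^p(\Z^d)}. \]
\end{theorem}

The order $\sqrt p$ is best possible. With one stopping time added, the same argument proves the weighted theorem \cite[Theorem 1.7]{K}; the terms used in it are recalled in \S4.

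\begin{theorem}\label{weight}
Let $\A$ be regular and cubic. Then $\s^L_\A$ and $\s^S_\A$ are bounded on $L^p(w)$ for $w\in A_p(\Z^d)$, $1<p<\infty$, and from $L^1(w)$ to $L^{1,\infty}(w)$ for $w\in A_1(\Z^d)$.
\end{theorem}

At $p=1$ the weak-type bound is the one proved in \cite[\S4]{K}; the strong-type bound fails (Remark \ref{sharp}). We do not revisit the results of \cite[\S\S5--6]{K} on families without regularity.

The proof of Theorem \ref{hi} in \cite{K} has two stages. The first bounds shifted and discretized majorants of $\s^*_\A$ on $L^2$ by almost orthogonality, with separate arguments for coarse, comparable, and fine martingale differences. The second raises the exponent by means of a sharp function on a refined filtration and an auxiliary $A_1$ weight. Later work, on balls or intervals, offers other versions of the second stage. Hong \cite{H} and Hong--Liu \cite{HL} interpolate between $L^2$ and a BMO estimate. Krause and Zorin-Kranich \cite{KZ} use either a good-$\lambda$ inequality, or weighted almost orthogonality followed by extrapolation. Zorin-Kranich \cite{Z} passes from $L^2$ to weak type $(1,1)$ and then to sparse domination. Each of these arguments repeats or quotes a form of the first stage.

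We replace both stages by one pointwise estimate. On a dyadic rectangle $Q$ of scale $k$, the function $\s_k^*f$ sees only the restriction of $f$ to $3Q$, modulo constants. We therefore expand $f$ in a filtration \emph{of which $3Q$ is an atom}, instead of the filtration that defines $\E_k$. The coarse martingale differences are then constant on $3Q$, and contribute nothing. The others are estimated by conditional expectations, so that after integration against an arbitrary weight their sum telescopes. Duality finishes the proof.

\medskip

The paper is arranged as follows:

\S2 contains the definitions and two counting lemmas;

\S3 proves Theorem \ref{hi}; and

\S4, which is not needed for Theorem \ref{hi}, proves Theorem \ref{weight}.

\subsection{Acknowledgements}
Several ideas below are borrowed. The splitting of tripled cubes into $3^d$ filtrations is a device of Wilson, who applied it to square functions with smooth kernels \cite{W}; see also \cite[Theorem 3.1]{LN}. The use of Cauchy--Schwarz on the atoms that meet a boundary comes from \cite{JRW}. Proposition \ref{L2} is an inequality of the type found by Chang, Wilson, and Wolff \cite{CWW}, and the duality argument that follows it goes back to Fefferman and Stein \cite{FS}. For cubic families that proposition appears in \cite[\S4]{K}, as a consequence of the unweighted theory; for balls, it and Proposition \ref{L1} are noted in \cite[\S3]{Z}. Telescoping a convex function against the running maximum of a weight is a familiar Bellman function technique; see e.g.\ \cite{WZ}. Our contribution is the combination of these ideas in Lemma \ref{key} and the shortcuts that it allows.

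\subsection{Notation}
Intervals and rectangles are subsets of the lattice, and $3Q$ is the rectangle concentric with $Q$ whose sides are three times as long. We write $|E|$ for cardinality, $\int f$ for $\sum_{x\in\Z^d}f(x)$, and $w(E)$ for $\int_Ew$. The constants implied by $\lesssim$ depend only on $d$ and on the numbers $c$ and $\sum_l\iota(l)$ of Definition \ref{reg}. When a family is assumed cubic, or a weight is assumed to lie in $A_p$, they may depend on those data too.

\section{Preliminaries}
Fix a strictly increasing sequence of rectangles
\[ H_k=\prod_{a=1}^d[-N_a(k),N_a(k)),\qquad k\geq0, \]
with each $N_a(k)\in\{1,2,4,\dots\}$. Let $\sigma_k$ be the partition of $\Z^d$ into the rectangles $\prod_a[m_aN_a(k),(m_a+1)N_a(k))$, $m\in\Z^d$, and let $\E_k$ be the corresponding conditional expectation. Any of the usual conventions may be used for the boundary $\partial E$. We need only that when $E$ contains exactly one of two neighboring lattice points, at least one of the two lies in $\partial E$.

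\begin{definition}\label{reg}
The family $\A$ is \emph{regular} if there are $c>0$ and a summable sequence $\iota(l)\geq0$ such that, whenever $2^k\leq t\leq t'<2^{k+1}$, we have
\begin{enumerate}
\item Location and nesting: $E_t\subset E_{t'}\subset H_k$;
\item Size: $|E_t|\geq c|H_k|$;
\item Smoothness: $|H_j-\partial E_t|\leq\iota(k-j)^2|H_k|$ for $0\leq j\leq k$.
\end{enumerate}
\end{definition}

Since $H_j-\partial E=\{x:\partial E\cap(H_j-x)\neq\emptyset\}$, these are the hypotheses of \cite[\S2]{K}, less an eccentricity condition that we need not assume. From now on $\A$ is regular.

We handle both square functions at once by setting
\[ \s_kf:=\s_k^Lf+\s_k^Sf,\qquad \s f:=\Big(\sum_{k\geq0}(\s_kf)^2\Big)^{1/2}. \]
If $x\in Q\in\sigma_k$, then $x-H_k\subset3Q$. Consequently
\begin{equation}\label{local}
f\mapsto\s_kf(x)\text{ is a seminorm that vanishes when $f$ is constant on }3Q.
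\end{equation}

For $u\in\{0,1,2\}^d$, let $\tau_k^u$ consist of those rectangles $3Q$, $Q\in\sigma_k$, whose lowest corner is congruent to $u$ modulo $3$. Each $3Q$ belongs to exactly one $\tau_k^u$.

\begin{lemma}\label{three}
Each $\tau_k^u$ is a partition of $\Z^d$, and it refines $\tau_{k+1}^u$.
\end{lemma}
\begin{proof}
In coordinate $a$, the sides of these rectangles are the intervals $[z,z+3N_a(k))$ with $z\equiv0\pmod{N_a(k)}$ and $z\equiv u_a\pmod3$. By the Chinese remainder theorem, such $z$ form a progression of step $3N_a(k)$. The progression for $k+1$ is contained in the one for $k$.
\end{proof}

Let $\tau_{-1}^u$ be the partition into points, let $\F_j^u$ be the conditional expectation with respect to $\tau_j^u$, and put
\[ \M^uw:=\sup_{j\geq-1}\F_j^u|w|,\qquad \M w:=\sum_u\M^uw. \]
Doob's inequality states that $\|\M^uw\|_q\leq\frac q{q-1}\|w\|_q$ for $1<q<\infty$.

Say that a set $G$ \emph{cuts} a rectangle if the rectangle meets both $G$ and its complement. Smoothness enters our proofs only through the next lemma.

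\begin{lemma}\label{cut}
Let $x\in Q\in\sigma_k$, $3Q\in\tau_k^u$, and $0\leq j\leq k$. If $G=x-E_t$ with $2^k\leq t<2^{k+1}$, or if $G=Q$, then the atoms of $\tau_j^u$ cut by $G$ have total size $\lesssim\iota(k-j)^2|Q|$.
\end{lemma}
\begin{proof}
An atom $P$ cut by $x-E_t$ contains a point $z\in x-\partial E_t$, and $z+H_j$ covers at least a third of each side of $P$. As the atoms are disjoint, their total size is at most
\[ 3^d|x-\partial E_t+H_j|\leq6^d\iota(k-j)^2|Q|. \]

An atom cut by $Q$ lies in $3Q$, and for some $a$ its $a$-th side contains the first or last point of the $a$-th side of $Q$. Such atoms therefore fill a proportion at most $2\sum_aN_a(j)/N_a(k)$ of $3Q$. It remains to check that
\begin{equation}\label{ecc}
N_a(j)/N_a(k)\leq\iota(k-j)^2/c.
\end{equation}
Take $t=2^k$. By the size condition, $E_t$ meets at least $c|H_k|/(2N_a(k))$ lines parallel to the $a$-th axis. Each of them contains a point of $\partial E_t$, and hence at least $2N_a(j)$ points of $\partial E_t-H_j$. The smoothness condition now gives \eqref{ecc}.
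\end{proof}

\section{High-$L^p(\Z^d)$ Estimates}
We shall deduce Theorem \ref{hi} from an inequality with an arbitrary weight.

\begin{proposition}\label{L2}
For all $f$ and all $w\geq0$,
\[ \int(\s f)^2w\lesssim\int|f|^2\M w. \]
\end{proposition}

Indeed, let $p=2r>2$, and let $w\geq0$ have $\|w\|_{r'}=1$. The proposition and the inequalities of H\"older and Doob give
\[ \int(\s f)^2w\lesssim\|f\|_p^2\|\M w\|_{r'}\leq3^dr\|f\|_p^2. \]
Taking the supremum over $w$ yields $\|\s f\|_p^2\lesssim p\|f\|_p^2$, which is Theorem \ref{hi}.

The proposition rests in turn on the following pointwise estimate. Whenever $u$ is fixed, we abbreviate $\F_j^u$ to $\F_j$.

\begin{lemma}\label{key}
Let $x\in Q\in\sigma_k$ and $3Q\in\tau_k^u$. Suppose that $\F_jh_j=0$ for $0\leq j\leq k$, and that $f-\sum_{j=0}^kh_j$ is constant on $3Q$. Then
\[ \s_kf(x)^2\lesssim\sum_{j=0}^k\iota(k-j)\,\F_k\big[(\F_j|h_j|)^2\big](x). \]
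\end{lemma}

\begin{proof}[Proof of Proposition \ref{L2}, assuming the lemma]
Each $\s_kf(x)$ depends on finitely many values of $f$. By Fatou's lemma we may thus take $f$ finitely supported and $w$ bounded.

Split $(\s f)^2=\sum_u(\s^{(u)}f)^2$, where $\s^{(u)}f(x)^2$ is the sum of $\s_kf(x)^2$ over those $k$ for which the rectangle $Q\in\sigma_k$ containing $x$ has $3Q\in\tau_k^u$. Fix $u$, and set
\[ f_j:=\F_jf,\qquad h_j:=f_{j-1}-f_j,\qquad w_j:=\sup_{k\geq j}\F_kw. \]
Then $\F_jh_j=0$, and $f-\sum_{j=0}^kh_j=f_k$ is constant on the atoms of $\tau_k^u$. By Lemma \ref{key} and the self-adjointness of $\F_k$,
\begin{equation}\label{sum}
\int(\s^{(u)}f)^2w\lesssim\sum_{0\leq j\leq k}\iota(k-j)\int(\F_j|h_j|)^2\,\F_kw
\lesssim\sum_{j\geq0}\int(\F_j|h_j|)^2w_j.
\end{equation}
Since $f_j=\F_jf_{j-1}$, we have
\begin{equation}\label{var}
(\F_j|h_j|)^2\leq\F_j\big(|h_j|^2\big)=\F_j\big(|f_{j-1}|^2-|f_j|^2\big).
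\end{equation}
Moreover $\F_jw_j=w_j\leq w_{j-1}$. The last sum in \eqref{sum} is therefore at most
\[ \sum_{j\geq0}\Big(\int|f_{j-1}|^2w_{j-1}-\int|f_j|^2w_j\Big)\leq\int|f_{-1}|^2w_{-1}=\int|f|^2\M^uw. \]
Summing over $u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $j$, and write
\[ h:=h_j,\qquad g:=\F_j|h|,\qquad K:=\iota(k-j)\big(\F_k[g^2](x)\big)^{1/2}. \]
It is enough to show that $\s_kh(x)\lesssim K$. For \eqref{local} gives $\s_kf(x)\leq\sum_j\s_kh_j(x)$, and the lemma then follows from Cauchy--Schwarz in $j$ and the summability of $\iota$.

Let $G$ be one of the sets of Lemma \ref{cut}, or a difference of two of them, and let $B$ be the union of the atoms of $\tau_j^u$ cut by $G$. An atom cut by a difference of two sets is cut by one of the two, so in either case $|B|\lesssim\iota(k-j)^2|Q|$. Atoms that are not cut contribute nothing to $\int_Gh$, since $\F_jh=0$. By Cauchy--Schwarz, with $0/0:=0$,
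\[ \Big|\int_Gh\Big|^2\leq\Big(\int_{G\cap B}|h|\Big)^2\leq\int_B\frac{|h|}g\cdot\int_G|h|g\leq|B|\int_G|h|g. \]
Now $G\subset3Q$, and $\int_{3Q}|h|g=\int_{3Q}g^2=3^d|Q|\,\F_k[g^2](x)$. Hence, for any \emph{disjoint} sets $G_i$ of the above kind,
\begin{equation}\label{disj}
\Big(\sum_i\Big|\int_{G_i}h\Big|^2\Big)^{1/2}\lesssim K|Q|.
\end{equation}

Applying this to a single set, and using $|E_t|\geq c|Q|$, we find that $|\E_kh(x)|\lesssim K$ and $|A_th(x)|\lesssim K$ for $2^k\leq t<2^{k+1}$. Thus $\s_k^Lh(x)\lesssim K$.

Next let $2^k\leq t_1<\dots<t_n<2^{k+1}$. By nesting, the sets $G_i:=(x-E_{t_{i+1}})\setminus(x-E_{t_i})$ are disjoint, and
\[ A_{t_{i+1}}h(x)-A_{t_i}h(x)=\frac1{|E_{t_{i+1}}|}\int_{G_i}h-\frac{|G_i|}{|E_{t_{i+1}}|}A_{t_i}h(x). \]
The first terms on the right have $\ell^2$ norm $\lesssim K$ by \eqref{disj}. The second terms have $\ell^1$ norm $\lesssim K$, because $\sum_i|G_i|/|E_{t_{i+1}}|\leq1/c$. Thus $\s_k^Sh(x)\lesssim K$ as well.
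\end{proof}

This completes the proof of Theorem \ref{hi}.

\begin{remark}
The introduction of \cite{K} uses the moving average over $H_k$ in place of $\E_k$. By \eqref{ecc}, the family given by $E_t=H_k$ for $2^k\leq t<2^{k+1}$ is itself regular. That variant therefore obeys the same bounds, by the triangle inequality.
\end{remark}

\begin{remark}\label{sharp}
The following example is adapted from \cite{H}. Take $d=1$, $N_1(k)=2^k$, $E_t=[0,2^k)$ for $2^k\leq t<2^{k+1}$, and $f=1_{[-2^n,0)}$. Then $\s_k^Lf(0)=1-2^{-k}$ for $k\leq n$, so $\|\s_\A^Lf\|_p\geq\sqrt n/2$, while $\|f\|_p=2^{n/p}$. The choice $n=\lfloor p\rfloor$ shows that the factor $\sqrt p$ is needed. The choice $n=0$ gives $\s_\A^Lf(x)\gtrsim(1+x)^{-1}$ for $x\geq0$, so there is no strong-type bound on $L^1$.
\end{remark}

\section{Weighted Estimates}
\subsection{Preliminaries}
Write $M_{HL}$ for the uncentered Hardy--Littlewood maximal operator over cubes in $\Z^d$. As in \cite{K}, the family $\A$ is \emph{cubic} if $\sup_t|A_tf|\lesssim M_{HL}f$ for all $f$. A positive function $w$ lies in $A_1(\Z^d)$ if $M_{HL}w\lesssim w$, and in $A_p(\Z^d)$, $1<p<\infty$, if $M_{HL}$ is bounded on $L^p(w)$.

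We quote two classical facts about a weight $w\in A_p(\Z^d)$, $1<p<\infty$. They are proved in \cite[Chapter 7]{D}, and pass to the lattice by viewing $w$ as constant on unit cubes:
\begin{itemize}
\item $w^{1-p'}\in A_{p'}(\Z^d)$; and
\item $w\in A_q(\Z^d)$ for all $q$ in a neighborhood of $p$.
\end{itemize}

\begin{lemma}\label{cubic}
If $\A$ is cubic, then $\M w\lesssim M_{HL}w$ for every $w$.
\end{lemma}
\begin{proof}
Let $t=2^k$ and $N=\max_aN_a(k)$. By the size condition, some coordinate takes at least $2cN$ values on $E_t$, so some $x\in E_t$ has $1+|x|_\infty\geq cN$. Then
\[ |H_k|^{-1}\leq A_t1_{\{0\}}(x)\lesssim M_{HL}1_{\{0\}}(x)\leq(cN)^{-d}. \]
Each atom of $\tau_k^u$ is thus comparable in size to a cube of side $3N$ containing it.
\end{proof}

\subsection{Weighted Estimates}
Proposition \ref{L2} has the following endpoint form, which again holds for every regular family. The case $w\equiv1$ is the weak-type estimate of \cite{JRW}.

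\begin{proposition}\label{L1}
For all $f$, all $w\geq0$, and all $\lambda>0$,
\[ \lambda\,w(\{\s f>\lambda\})\lesssim\int|f|\,\M w. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{weight}, assuming the proposition]
The $A_1$ assertion is immediate from Lemma \ref{cubic}. Let $w\in A_p(\Z^d)$ with $1<p<\infty$, and let $U$ be a finite subset of $\{\s f>\lambda\}$. We apply the proposition to the weight $w1_U$, and use Lemma \ref{cubic} and the first fact above:
\begin{align*}
\lambda w(U)\lesssim\int|f|\,M_{HL}(w1_U)
&\leq\|f\|_{L^p(w)}\|M_{HL}(w1_U)\|_{L^{p'}(w^{1-p'})}\\
&\lesssim\|f\|_{L^p(w)}\,w(U)^{1/p'}.
\end{align*}
So $\s$ has weak type $(p,p)$ with respect to $w$. By the second fact the same is true for exponents on either side of $p$, and the Marcinkiewicz interpolation theorem gives the strong-type bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{L1}]
By sublinearity, scaling, and Fatou's lemma, it suffices to prove
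\[ w(\{\s^{(u)}f>1\})\lesssim\int f\,\M^uw \]
for a fixed $u$, a finitely supported $f\geq0$, and a bounded $w$.

The set $\{\M^uf>1\}$ is the disjoint union of the maximal atoms $P\in\bigcup_j\tau_j^u$ with $\int_Pf>|P|$. As in \cite{FS}, it follows that
\[ w(\{\M^uf>1\})\leq\sum_P\frac{w(P)}{|P|}\int_Pf\leq\int f\,\M^uw. \]
By Chebyshev's inequality, we are left with showing that
\begin{equation}\label{goal}
\int_{\{\M^uf\leq1\}}(\s^{(u)}f)^2w\lesssim\int f\,\M^uw.
\end{equation}

For $j\geq-1$ let $\Omega_j:=\{\sup_{k\geq j}\F_kf\leq1\}$. This is a union of atoms of $\tau_j^u$, and it increases with $j$. We keep the $w_j$ of \S3, but now set
\[ f_j:=\begin{cases}\F_jf&\text{on }\Omega_j,\\ f&\text{elsewhere,}\end{cases}
\qquad h_j:=f_{j-1}-f_j. \]
Then $f_{-1}=f$, and $\F_jf_j=\F_jf$ for each $j$, whence $\F_jh_j=0$. If $x\in\Omega_{-1}=\{\M^uf\leq1\}$, then $f-\sum_{j=0}^kh_j=f_k$ is constant on the atom of $\tau_k^u$ containing $x$. Lemma \ref{key} therefore applies at every such $x$, and the computation \eqref{sum} gives
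\begin{equation}\label{sum2}
\int_{\Omega_{-1}}(\s^{(u)}f)^2w\lesssim\sum_{j\geq0}\int(\F_j|h_j|)^2w_j.
\end{equation}

In place of \eqref{var}, we claim that with $\Phi(s):=s^2/(1+s)$,
\begin{equation}\label{var2}
(\F_j|h_j|)^2\leq8\,\F_j\big(\Phi(f_{j-1})-\Phi(f_j)\big).
\end{equation}
On an atom of $\tau_j^u$ outside $\Omega_j$ we have $f_{j-1}=f_j=f$, and both sides vanish. On an atom inside $\Omega_j$, the function $f_j$ is a constant $m\in[0,1]$, equal to the mean of $f_{j-1}\geq0$. Since $\Phi(s)=s-1+(1+s)^{-1}$,
\[ \frac{(s-m)^2}{1+s}=(1+m)^2\big(\Phi(s)-\Phi(m)-\Phi'(m)(s-m)\big). \]
When $s=f_{j-1}$, the linear term has mean zero on the atom. There, by Cauchy--Schwarz,
\[ (\F_j|h_j|)^2\leq\F_j(1+f_{j-1})\cdot\F_j\Big(\frac{h_j^2}{1+f_{j-1}}\Big)
=(1+m)^3\,\F_j\big(\Phi(f_{j-1})-\Phi(f_j)\big), \]
which proves \eqref{var2}.

Using $\F_jw_j=w_j\leq w_{j-1}$ once more, and $0\leq\Phi(s)\leq s$, we bound the sum in \eqref{sum2} by
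\[ 8\sum_{j\geq0}\Big(\int\Phi(f_{j-1})w_{j-1}-\int\Phi(f_j)w_j\Big)\leq8\int\Phi(f)\,\M^uw\leq8\int f\,\M^uw. \]
This is \eqref{goal}.
\end{proof}

\end{document}
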